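\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=1.08in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Do}{\mathsf D_{\mathrm o}}
\newcommand{\Lo}{\mathsf L}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\UT}{\operatorname{UT}}
\newcommand{\bdot}{\boldsymbol{\cdot}}

\title{Ordered Davenport Constants of Finite $p$-Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
The ordered Davenport constant $\Do(G)$ of a finite group $G$ is the least $N$ such that any $N$ elements of $G$, listed in order, have a nonempty subsequence whose product in that order is $1$. For a $p$-group, $\Do(G)$ is at most the Loewy length $\Lo(G)$ of $\F_p[G]$, with equality in the abelian case by Olson's theorem. Dimitrov conjectured in 2004 that equality holds for all finite $p$-groups. We disprove this conjecture for every prime $p$. For odd $p$ it fails already for the Heisenberg groups over $\Z/q\Z$ with $q=p^a$ and $a$ large, where
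\[
 \Do(G)\le(7/2+o(1))q\qquad\text{and}\qquad\Lo(G)=4q-3.
\]
We also determine, within an absolute constant factor, the ordered Davenport constants of a family of groups of exponent $p$ and maximal class. It follows that $\Lo(G)/\Do(G)$ is unbounded.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a finite group, written multiplicatively. In this paper a sequence $S=g_1\bdot\ldots\bdot g_N$ over $G$ is an ordered list. It is \emph{product-one free} if $g_{i_1}\cdots g_{i_k}\ne1$ whenever $k\ge1$ and $i_1<\dots<i_k$. The \emph{ordered} (or \emph{strong}) \emph{Davenport constant} $\Do(G)$ is the least $N$ for which no sequence of length $N$ is product-one free. It goes back to Olson and White \cite{OW}, and for abelian groups it is the classical Davenport constant.

Suppose that $G$ is a $p$-group, and let $J$ be the augmentation ideal of $\F_p[G]$. The \emph{Loewy length} $\Lo(G)$ is the least $N$ with $J^N=0$; it can be computed by Jennings' theorem \cite{Jennings}. Olson \cite{Olson} proved that $\Do(G)=\Lo(G)$ when $G$ is abelian. Dimitrov \cite{Dimitrov} showed that
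\begin{equation}\label{eq:dimitrov}
 \Do(G)\le\Lo(G)
\end{equation}
for every finite $p$-group, and conjectured that equality always holds. He confirmed this for the Heisenberg group $\UT_3(\F_p)$ with $p\equiv3\pmod4$, where both sides equal $4p-3$. Further nonabelian cases were established by Godara, Joshi and Mazumdar \cite{GJM}. If the terms of a subsequence may be reordered, one obtains the small Davenport constant, which Volkmann \cite{Volkmann} recently determined for $\UT_3(\F_p)$. Results of that kind give no upper bound for $\Do(G)$.

We show that Dimitrov's conjecture is false. All our examples come from one family. Let $q=p^a$ with $a\ge1$, let $c\ge2$, and put $r=qp^{\lfloor\log_pc\rfloor}$, so that $q\le r\le cq$. In the ring $M=(\Z/q\Z)[t]/(t^c)$ we have $(1+t)^r=1$, because $q\mid\binom ri$ for $1\le i<c$. Define
\[
 G(q,c)=M\rtimes\langle x\rangle,
\]
where $x$ has order $r$ and acts on the additive group $M$ as multiplication by $1+t$. This is a two-generator $p$-group of class $c$. We shall see that
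\begin{equation}\label{eq:loewy}
 \Lo(G(q,c))=r+\frac{c(c+1)}2(q-1).
\end{equation}

\begin{theorem}\label{thm:every-prime}
For every $c\ge2$ there is an $a_0$ such that
\[
 \Do(G(p^a,c))<\Lo(G(p^a,c))
\]
for all $a\ge a_0$ and all primes $p$ with $(p,c)\ne(2,2)$. In particular, Dimitrov's conjecture fails for every prime.
\end{theorem}

For odd $p$, the group $G(q,2)$ is the Heisenberg group $\UT_3(\Z/q\Z)$, with Loewy length $4q-3$. Here the conjecture is off by a constant factor.

\begin{theorem}\label{thm:heisenberg}
For every $\varepsilon>0$ there is an $a_0$ such that, for all odd primes $p$ and all $q=p^a$ with $a\ge a_0$,
\[
 3q-2\le\Do(\UT_3(\Z/q\Z))\le(7/2+\varepsilon)q.
\]
\end{theorem}

For $p>c$, the group $G(p,c)$ has order $p^{c+1}$, exponent $p$ and maximal class. Its Loewy length is quadratic in $c$. The next theorem shows that, for large $p$, its ordered Davenport constant is only linear in $c$.

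\begin{theorem}\label{thm:ratio}
If $c\ge2$ and $p\ge(6c)^{18}$, then $G=G(p,c)$ satisfies
\[
 (c+1)(p-1)+1\le\Do(G)\le81c(p-1).
\]
In particular, $\Lo(G)/\Do(G)>c/162$.
\end{theorem}

Thus \eqref{eq:dimitrov} cannot be reversed even up to an absolute constant, and the ratio of its two sides can be of order at least $p^{1/18}$. We do not know whether this ratio is unbounded for a fixed prime.

The method has features in common with the work of Han and Zhang \cite{HZ} on abelian groups; see also the related work of Wang cited there. They treat one part of the group by the nilpotence of its augmentation ideal and diagonalize the other part. Random choices and a union bound over characters then dispose of all the diagonal components at once. Their two parts are a Sylow subgroup and its complement. A $p$-group has no such splitting; we use a normal subgroup and its quotient. The quotient is handled in characteristic $p$, and the normal subgroup by complex representations. The components in \cite{HZ} vanish exactly, whereas ours decay exponentially. The gain over \eqref{eq:dimitrov} comes from a tension between the two characteristics. A long product in $J$ can be nonzero only if its factors often fail to commute, and this is what makes the complex components small.

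Section~\ref{sec:group-rings} contains the group-ring lemmas. Theorems~\ref{thm:every-prime} and~\ref{thm:heisenberg} are proved in Section~\ref{sec:every-prime}, and Theorem~\ref{thm:ratio} in Section~\ref{sec:ratio}.

\section{Group rings and ordered products}\label{sec:group-rings}

For a sequence $S$, let $\Pi(S)$ be the set of products of its subsequences, each taken in the given order. The empty product is included. We begin with the observation behind \eqref{eq:dimitrov}.

\begin{lemma}[\cite{Olson,Dimitrov}]\label{lem:nonzero}
If $g_1\bdot\ldots\bdot g_N$ is product-one free, then $(1-g_1)\cdots(1-g_N)\ne0$ in $\F_p[G]$.
\end{lemma}

\begin{proof}
Only the empty subsequence contributes to the coefficient of the identity, so this coefficient is $1$.
\end{proof}

From now on $G=G(q,c)$. Let $y_k\in G$ be the element $t^{k-1}$ of $M$, so that
\[
 xy_kx^{-1}=y_ky_{k+1}\quad(1\le k\le c),\qquad y_{c+1}=1.
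\]
Then $G=\langle x,y_1\rangle$, $G'=tM$ and $G/G'\cong C_r\times C_q$. The sequence consisting of $r-1$ copies of $x$ and $q-1$ copies of each of $y_1,\dots,y_c$ is product-one free. This proves the lower bounds in Theorems~\ref{thm:heisenberg} and~\ref{thm:ratio}.

Put $X=x-1$ and $Y_k=y_k-1$. The monomials
\begin{equation}\label{eq:basis}
 Y_1^{e_1}\cdots Y_c^{e_c}X^e\qquad(0\le e_k<q,\ 0\le e<r)
\end{equation}
form a basis of $\F_p[G]$. We give such a monomial the weight $e+\sum_kke_k$. The next lemma is a case of Jennings' theorem \cite{Jennings}, and it implies \eqref{eq:loewy}. We include the proof because it will be reused.

\begin{lemma}\label{lem:radical}
The ideal $J^n$ is spanned by the monomials of weight at least $n$.
\end{lemma}

\begin{proof}
Let $I_n$ be the span of these monomials. The identity $Y_{k+1}=y_k^{-1}(XY_k-Y_kX)x^{-1}$ gives $Y_k\in J^k$ by induction. Hence $I_n\subseteq J^n$.

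Conversely, let $f$ be a monomial in the $Y_k$. Then $f'=xfx^{-1}$ is obtained from $f$ by the substitution $Y_k\mapsto Y_k+y_kY_{k+1}$. So every monomial of $f'-f$ has larger weight than $f$. Since
\[
 Xf=fX+(f'-f)(1+X),
\]
we get $XI_n\subseteq I_{n+1}$. Clearly $Y_kI_n\subseteq I_{n+1}$ as well. As $J$ is spanned by the nonempty words in $X$ and the $Y_k$, it follows that $J^n\subseteq I_n$.
\end{proof}

Let $E=\bigoplus_nE_n$, where $E_n=J^n/J^{n+1}$. We keep the names $X$ and $Y_k$ for their classes in $E_1$ and $E_k$. The algebra $E$ has the basis \eqref{eq:basis} and satisfies
\begin{equation}\label{eq:relations}
 [Y_k,Y_l]=0,\qquad[X,Y_k]=Y_{k+1},\qquad Y_{c+1}=Y_k^q=X^r=0.
\end{equation}
These are defining relations, since they reduce every word to a combination of the monomials \eqref{eq:basis}.

The \emph{form} of $g\in G$ is the class of $g-1$ in $E_1=\F_pX+\F_pY_1$. Taking forms is a homomorphism onto $E_1$ whose kernel is the Frattini subgroup $\Phi(G)$. Hence two elements generate $G$ exactly when their forms are independent. We say that a sequence contains $s$ \emph{successive generating pairs} if it has a subsequence $g_1\bdot g_1'\bdot\ldots\bdot g_s\bdot g_s'$ with $\langle g_i,g_i'\rangle=G$ for every $i$.

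\begin{lemma}\label{lem:growth}
Put $w=1+c(c+1)/2$. If $T$ contains $s\le q$ successive generating pairs, then $|\Pi(T)|\ge(s/w)^{c+1}$.
\end{lemma}

\begin{proof}
For $0\le j\le s$, consider the products $(h_1-1)\cdots(h_j-1)$ with $h_i\in\{g_i,g_i'\}$. They lie in the span of $\Pi(T)$, and their classes span $E_1^j=E_j$. Therefore the span of $\Pi(T)$ maps onto $\F_p[G]/J^{s+1}$. Every monomial with all exponents at most $s/w$ has weight at most $s$, and there are at least $(s/w)^{c+1}$ such monomials.
\end{proof}

We also need two facts about the abelian group $A=\langle x\rangle\times\langle y\rangle\cong C_r\times C_q$. Here $\F_p[A]=\F_p[X,Y]/(X^r,Y^q)$, and $x^iy^j$ has the form $iX+jY$. A \emph{line} is a one-dimensional space of forms. Arguments of this type go back to Peng \cite{Peng}.

\begin{lemma}\label{lem:rank-two}
Let $T$ be a sequence over $A$.
\begin{enumerate}[label=\textup{(\roman*)}]
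\item Suppose that at least $r-1+2(q-1)$ terms of $T$ have nonzero forms, at least $r-1$ have forms outside $\F_pY$, and at least $q-1$ have forms outside each of the other lines. Then $\Pi(T)=A$.
\item Let $r=q=p$ and $0\le s\le p-1$. Suppose that $|T|\ge p-1+2s$, no form lies in $\F_pY$, and each line misses at least $s$ of the forms. Then $|\Pi(T)\cap\langle y\rangle|\ge s+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $T'$ be any sequence of at least $r-1+2s$ terms, none with form in $\F_pY$, such that each line misses at least $s$ of the forms. We can select $s$ disjoint pairs of terms with independent forms, and then $r-1$ further terms. For each pair $g,g'$, some linear combination of $g-1$ and $g'-1$ is congruent to $Y$ modulo $J^2$. Hence the span of $\Pi(T')$ contains an element
\begin{equation}\label{eq:leading}
 f\equiv Y^s\prod_{i=1}^{r-1}(X+\lambda_iY)\pmod{J^{r+s}},\qquad\lambda_i\in\F_p.
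\end{equation}

(i) Let $e$ be the number of terms whose form is a nonzero multiple of $Y$, and put $s=\max\{0,q-1-e\}$. The terms with forms outside $\F_pY$ make up a sequence $T'$ as above. Multiply $f$ by $g-1$ for $q-1-s$ of the $e$ terms. Since $J^{r+q-1}=0$, the result is a nonzero multiple of $X^{r-1}Y^{q-1}=\sum_{g\in A}g$. It lies in the span of $\Pi(T)$, so $\Pi(T)=A$.

(ii) Suppose that $\Pi(T)\cap\langle y\rangle\subseteq\{y^b:b\in B\}$, where $B\subseteq\F_p$ and $|B|=s$. Then the function
\[
 \Psi(x^iy^j)=(1-i^{p-1})\prod_{b\in B}(j-b)
\]
vanishes on $\Pi(T)$. Extend it linearly to $\F_p[A]$. The value $\Psi(X^kY^l)$ is an iterated finite difference, of order $k$ in $i$ and order $l$ in $j$. It vanishes for $l>s$, and $\Psi(X^{p-1}Y^s)=-(p-1)!\,s!\ne0$. Thus \eqref{eq:leading}, with $T'=T$, gives $\Psi(f)\ne0$. This is a contradiction.
\end{proof}

Finally, we state the criterion in characteristic zero. A probability measure $\mu$ on a finite group $H$ is regarded as an element of $\mathbb C[H]$. Irreducible representations $\rho$ are taken to be unitary, of degree $d_\rho$, and $\|\cdot\|$ is the operator norm.

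\begin{lemma}\label{lem:fourier}
Let $K$ be a normal subgroup of $H$. If
\[
 \sum_{\rho:\ K\not\subseteq\ker\rho}d_\rho^2\,\|\rho(\mu)\|<1,
\]
then the support of $\mu$ contains a coset of $K$.
\end{lemma}

\begin{proof}
By Fourier inversion, $|H|\mu(h)=\sum_\rho d_\rho\operatorname{tr}(\rho(h^{-1})\rho(\mu))$. The representations trivial on $K$ contribute $|H/K|\,\mu(hK)$, which is at least $1$ when $hK$ is a coset of largest measure. The others contribute less than $1$ in absolute value.
\end{proof}

\section{Counterexamples for every prime}\label{sec:every-prime}

We first show that many generating pairs force a product-one subsequence, provided that the other terms cover $G/G'$. Representations of large degree are treated by the familiar multiplicity argument, as in Gowers \cite{Gowers}.

\begin{proposition}\label{prop:criterion}
For $c\ge2$ and $0<\gamma\le1$ there is an $a_0$ such that the following holds for all primes $p$ and all $q=p^a$ with $a\ge a_0$. Let $S=S'\bdot T\bdot S''$ be a sequence over $G(q,c)$. Suppose that
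\begin{enumerate}[label=\textup{(\alph*)}]
\item $T$ contains at least $\gamma q/p$ successive generating pairs;
\item after the deletion of one term $g_*$, the image of $S'\bdot S''$ in $G/G'$ satisfies the hypothesis of Lemma~\ref{lem:rank-two}\textup{(i)}.
\end{enumerate}
Then $S$ is not product-one free.
\end{proposition}

\begin{proof}
Put
\[
 m=\lceil\gamma q/p\rceil,\qquad k=\lceil\log_2|G|\rceil,\qquad s=\lfloor m/(2k)\rfloor,\qquad\Delta=4|G|(w/s)^{c+1}.
\]
Implied constants below depend only on $c$ and $\gamma$. We have $|G|\le cq^{c+1}$, $q\ge2^a$ and $p=q^{1/a}$. Hence, for large $a$, we have $s\gg q/(p\log q)$ and $\Delta\ll(p\log q)^{c+1}$. Increasing $a_0$ further, we may assume that
\begin{equation}\label{eq:m-large}
 m\ge4^{c+2}\Delta^2\log|G|.
\end{equation}

Fix $m$ successive generating pairs in $T$. Divide the first $ks$ of them into $k$ consecutive sequences $T_1,\dots,T_k$ of $s$ pairs each, and let $\mu_j$ be the uniform measure on $\Pi(T_j)$. For each remaining pair $g,g'$ take the measure $\nu=(1+g+g')/3$; there are at least $m/2$ of these. Let $\mu$ be the product of all these measures in their natural order. It is supported on $\Pi(T)$. We claim that
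\begin{equation}\label{eq:decay}
 \|\rho(\mu)\|\le1/|G|\qquad\text{whenever }d_\rho>1.
\end{equation}

Suppose first that $d_\rho\ge\Delta$. Plancherel's identity and Lemma~\ref{lem:growth} give
\[
 \|\rho(\mu_j)\|^2\le\frac{|G|}{d_\rho|\Pi(T_j)|}\le\frac14.
\]
Therefore $\|\rho(\mu)\|\le2^{-k}\le1/|G|$.

Now suppose that $1<d_\rho<\Delta$, and let $g,g'$ generate $G$. The group $\rho(G)$ has class $j$ with $2\le j\le c$. So some left-normed commutator of weight $j$ in $g,g'$ acts as a scalar $\omega\ne1$. It has determinant $1$, whence $\omega^{d_\rho}=1$ and $|\omega-1|\ge4/d_\rho$. This commutator is a word of length at most $2^{c+1}$ in $g^{\pm1},g'^{\pm1}$. Hence every unit vector $v$ is moved by at least $2^{1-c}/\Delta$ by $g$ or by $g'$. It follows that
\[
 \|\rho(\nu)v\|^2\le1-\frac{\|v-\rho(g)v\|^2+\|v-\rho(g')v\|^2}9\le1-\frac1{4^{c+1}\Delta^2}.
\]
Thus $\|\rho(\mu)\|\le\exp(-m/(4^{c+2}\Delta^2))$, and \eqref{eq:decay} follows from \eqref{eq:m-large}.

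The squares of the degrees $d_\rho>1$ sum to less than $|G|$. By Lemma~\ref{lem:fourier}, $\Pi(T)$ contains a coset $uG'$. By (b) and Lemma~\ref{lem:rank-two}(i), we can choose subsequences of $S'$ and $S''$, one of them containing $g_*$, whose products $h'$ and $h''$ satisfy $h'uh''\in G'$. Then $h'^{-1}h''^{-1}\in uG'\subseteq\Pi(T)$. This gives a nonempty subsequence of $S$ with product $1$.
\end{proof}

The next lemma will show that a sequence attaining the bound \eqref{eq:dimitrov} satisfies (a) and (b).

\begin{lemma}\label{lem:extremal}
Suppose that $(p,c)\ne(2,2)$. Let $N=\Lo(G)-1$, and let $\ell_1,\dots,\ell_N\in E_1$ satisfy $\ell_1\cdots\ell_N\ne0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The forms $\ell_i$ and $\ell_{i+1}$ are independent for at least $q/(pc)-1$ indices $i$.
\item At least $(r-1)+(q-1)$ of the $\ell_i$ lie outside $\F_pY_1$, and at least $2(q-1)$ lie outside each of the other lines.
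\end{enumerate}
\end{lemma}

\begin{proof}
The product is a nonzero multiple of the top monomial $\Omega=Y_1^{q-1}\cdots Y_c^{q-1}X^{r-1}$.

Let $\mathfrak g\subseteq E$ be the span of all $X^{p^j}$ and $Y_k^{p^j}$ with $j\ge0$. By \eqref{eq:relations}, each $Y_k^p$ is central, and $[X^{p^j},Y_k]=Y_{k+p^j}$, where $Y_l=0$ for $l>c$. So $\mathfrak g$ is a Lie subalgebra of $E$. By Jacobson's formula \cite[Chapter~V]{Jacobson}, $(u+v)^p-u^p-v^p$ lies in the Lie algebra generated by $u$ and $v$. Hence $\mathfrak g$ is closed under $p$-th powers. Comparing degrees, we find that for $\ell\in E_1$ and any power $P$ of $p$,
\begin{equation}\label{eq:powers}
 \ell^P\in\F_pX^P+\sum_{k\le c,\ k\mid P}\F_pY_k^{P/k}.
\end{equation}

(i) Take $P=p^{\lfloor\log_pc\rfloor+1}$, so that $c<P\le pc$. Then all the monomials in \eqref{eq:powers} are central. Split $\ell_1,\dots,\ell_N$ into $m$ maximal runs of proportional forms, and extract from each run as many $P$-th powers as possible. This gives
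\[
 \ell_1\cdots\ell_N=\zeta\eta,
\]
where $\zeta$ is a polynomial in the monomials of \eqref{eq:powers} and $\eta$ is homogeneous of degree less than $mP$.

Put $k_0=2$ if $p$ is odd, and $k_0=3$ if $p=2$. Then $k_0\le c$ and $k_0\nmid P$. Hence multiplication by $\zeta$ does not change the exponent of $Y_{k_0}$ in a basis monomial. This exponent is $q-1$ in $\Omega$, so $mP>k_0(q-1)\ge q$. Thus $m>q/(pc)$, which proves (i).

(ii) The relations \eqref{eq:relations} are homogeneous when $X$ has bidegree $(1,0)$ and $Y_k$ has bidegree $(k-1,1)$. The bidegree of $\Omega$ is
\[
 \Bigl(r-1+\tbinom c2(q-1),\ c(q-1)\Bigr).
\]
This proves the assertion for the lines $\F_pY_1$ and $\F_pX$. By \eqref{eq:powers} with $P=r$, we have $(X+\lambda Y_1)^r=0$ for every $\lambda\in\F_p$. So $X\mapsto X+\lambda Y_1$, $Y_k\mapsto Y_k$ defines an automorphism of $E$. These automorphisms carry the assertion from $\F_pX$ to the remaining lines.
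\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:every-prime}]
Suppose that $S$ is product-one free of length $N=\Lo(G)-1$. Since $J^{N+1}=0$, Lemma~\ref{lem:nonzero} shows that the forms of its terms have nonzero product in $E$. By Lemma~\ref{lem:extremal}(i), $S$ contains at least $q/(2pc)-1$ disjoint generating pairs of adjacent terms.

We have $N\le\frac54c^2q$, so for $q\ge4$ we can cut $S$ into at most $4c^2$ intervals of length at most $q-2$. Each cut destroys at most one pair. If $a$ is large in terms of $c$, then one of the intervals, say $T$, contains at least $q/(10pc^3)$ successive generating pairs.

Deleting $T$ and one further term removes at most $q-1$ terms. All forms are nonzero, and $N\ge r-1+3(q-1)$. By Lemma~\ref{lem:extremal}(ii), the remaining terms satisfy the hypothesis of Lemma~\ref{lem:rank-two}(i). This contradicts Proposition~\ref{prop:criterion} with $\gamma=1/(10c^3)$.
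\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heisenberg}]
Let $p$ be odd and $c=2$, so that $r=q$. Write $y,z,Y,Z$ for $y_1,y_2,Y_1,Y_2$. The group $G$ is the free two-generator group of class two and exponent $q$. Hence every maximal subgroup is the image of $H=\langle x,y^p,z\rangle$ under an automorphism. Also $G^p=\langle x^p,y^p,z^p\rangle$. Put $\theta=1+1/p$, and write $J(H)$ and $J(G^p)$ for the augmentation ideals of these subgroups.

Conjugation by $x$ sends $Y^p$ to $Y^p+y^pZ^p$, and conjugation by $x^p$ sends it to $Y^p+y^pZ^{p^2}$. The second half of the proof of Lemma~\ref{lem:radical} therefore applies to $H$ and to $G^p$. It shows that the $n$-th power of the augmentation ideal lies in the span of the monomials of weight at least $n$, for each of the following choices:
\begin{enumerate}[label=(\arabic*)]
\item for $H$, the weights $1,1,1$ on $X,Y^p,Z$;
\item for $H$, the weights $1,p,\theta$ on $X,Y^p,Z$;
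\item for $G^p$, the weights $1,1,1$ on $X^p,Y^p,Z^p$.
\end{enumerate}

We may assume that $\varepsilon<1/2$. Suppose that $S$ is product-one free of length $N\ge(7/2+\varepsilon)q-1$. Then $N\le4q-4$. If $g\in\Phi(G)$, then $g-1\in J^2$. So by Lemma~\ref{lem:nonzero}, at most $4q-4-N$ terms lie in $\Phi(G)$, and at least $(3+2\varepsilon)q$ terms have nonzero forms. By (1), each maximal subgroup contains at most $2q+q/p-3$ terms. Hence each line misses at least $(1+\varepsilon)q$ forms. It follows that the hypothesis of Lemma~\ref{lem:rank-two}(i) still holds after any $\varepsilon q$ or fewer terms are deleted.

It remains to find generating pairs. Let $\mathfrak a$ and $\mathfrak b$ be the ideals of $\F_p[G]$ generated by $J(G^p)$ and by $Z$, and put
\[
 F_\tau=\sum_{pi+\theta j\ge\tau}\mathfrak a^i\mathfrak b^j.
\]
These ideals are invariant under the automorphisms of $G$. They satisfy $F_\tau F_{\tau'}\subseteq F_{\tau+\tau'}$, since $Z$ is central. By (2), $J(H)^n\subseteq F_{n-p+1}$, and so the same holds for every maximal subgroup.

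If $\mathfrak a^i\mathfrak b^j\ne0$, then (3) gives a nonzero monomial $Y^{pe_1}Z^{pe_2+j}X^{pe}$ with $e+e_1+e_2\ge i$. Then
\[
 pi+\theta j\le pe+pe_1+\theta(pe_2+j)\le(2+\theta)(q-1).
\]
Thus $F_\tau=0$ for $\tau>\frac{10}3(q-1)$.

Cut $S$ greedily, from the left, into $m$ intervals, each as long as possible subject to lying in a maximal subgroup. The product in Lemma~\ref{lem:nonzero} belongs to $F_{N-m(p-1)}$. Hence $m\ge q/(6p)$. Any two neighbouring intervals together contain a generating pair, so $S$ contains $\lfloor m/2\rfloor$ successive generating pairs.

For large $a$ we can also cut $S$ into at most $9/\varepsilon$ intervals of length at most $\varepsilon q-1$. One of them contains at least $\varepsilon q/(200p)$ of these pairs, and Proposition~\ref{prop:criterion} gives a contradiction. Hence $\Do(G)\le\lceil(7/2+\varepsilon)q-1\rceil\le(7/2+\varepsilon)q$.
\end{proof}

\section{Groups of maximal class}\label{sec:ratio}

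In this section $q=p\ge(6c)^{18}$, so $r=p$. We use the Cauchy--Davenport inequality $|B+B'|\ge\min\{p,|B|+|B'|-1\}$ for nonempty $B,B'\subseteq\F_p$. We also use Weil's bound \cite[Theorem~5.38]{LN}: if $f$ is a polynomial over $\F_p$ of degree $d$ with $1\le d<p$, then
\begin{equation}\label{eq:weil}
 \Bigl|\sum_{h\in\F_p}e^{2\pi\mathrm if(h)/p}\Bigr|\le(d-1)\sqrt p.
\end{equation}

Put $R=\F_p[t]/(t^{c+1})$, $\xi=1+t$ and $M_i=t^iR$. Identifying $M$ with $M_1$, we write $G$ as the set of pairs $(u,h)\in M_1\times\F_p$ with
\[
 (u,h)(u',h')=(u+\xi^hu',\,h+h').
\]
We call $h$ the \emph{height} of $(u,h)$. An element of nonzero height is a \emph{rotation}. For a rotation, $1-\xi^h$ is $t$ times a unit. So $u=(1-\xi^h)z$ for a unique $z\in R/t^cR$, which we call its \emph{centre}. Rotations with the same centre lie in a subgroup of order $p$.

\begin{lemma}\label{lem:bottom}
Let $1\le i\le c$, and let $T$ be a sequence of rotations whose centres are congruent modulo $t^{i-1}$. Then $\Pi(T)\cap M\subseteq M_i$.

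Suppose also that $0\le s\le p-1$, that $|T|\ge p-1+2s$, and that each class modulo $t^i$ misses at least $s$ of the centres. Then $\Pi(T)\cap M$ meets at least $s+1$ cosets of $M_{i+1}$.
\end{lemma}

\begin{proof}
Let $z$ be one of the centres. All terms lie in the subgroup
\[
 \{((1-\xi^h)z+u,\,h):h\in\F_p,\ u\in M_i\},
\]
which meets $M$ in $M_i$. Send an element of this subgroup to $(h,b)\in\F_p^2$, where $b$ is the coefficient of $t^i$ in $u$. This is a homomorphism. A rotation whose centre is congruent to $z+\lambda t^{i-1}$ modulo $t^i$ is sent to $(h,-\lambda h)$. Now apply Lemma~\ref{lem:rank-two}(ii).
\end{proof}

For the rest of the section, put $s=\lfloor(p-1)/(80c^2)\rfloor$. Our assumption on $p$ gives $s\ge p/(100c^2)$.

\begin{lemma}\label{lem:random-shift}
Let $1\le i\le c$, and let $V$ be a sequence of at least $3(p-1)$ rotations whose centres are congruent modulo $t^{i-1}$. Suppose that each class modulo $t^i$ misses at least $4s$ of the centres. Then there is a random probability measure $\mu_V$ on $M_i$, supported on products of nonempty subsequences of $V$, such that
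\[
 \mathbb E\,|\chi(\mu_V)|\le p^{-1/6}
\]
for every character $\chi$ of $M_i$ that is nontrivial on $M_{i+1}$.
\end{lemma}

\begin{proof}
Form two intervals of $V$. For the first, delete the first $s$ and the last $p-1$ terms. For the second, delete the first $p-1$ and the last $s$ terms. They have at least $2s$ terms in common. If each had a class modulo $t^i$ missing fewer than $s$ of its centres, these classes would coincide, and that class would miss fewer than $4s$ centres of $V$.

We can therefore write $V=V_-\bdot T\bdot V_+$, where $\{|V_-|,|V_+|\}=\{s,p-1\}$ and $T$ satisfies all the hypotheses of Lemma~\ref{lem:bottom}. Choose a set $B\subseteq\Pi(T)\cap M_i$ of $s$ elements that are distinct modulo $M_{i+1}$.

By the Cauchy--Davenport inequality, the products in the shorter of $V_\pm$ have at least $s+1$ heights, and those in the longer have all heights. So there is a set $U\subseteq\F_p\setminus\{0\}$ of size $s$ such that, for each $h\in U$, some $\sigma_h\in\Pi(V_-)$ has height $h$ and some $\tau_h\in\Pi(V_+)$ has height $-h$. Then
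\[
 \sigma_hB\tau_h=\xi^hB+\sigma_h\tau_h\subseteq M_i.
\]
These elements are products of nonempty subsequences, because $h\ne0$. Choose $h\in U$ uniformly at random, and let $\mu_V$ be the uniform measure on this set.

Write $\chi(u)=e^{2\pi\mathrm i\lambda(u)/p}$ with $\lambda$ linear, and let $j>i$ be the largest index with $\lambda(M_j)\ne0$. For distinct $b,b'\in B$ we have $b-b'\in M_i\setminus M_{i+1}$. Hence
\[
 \lambda(\xi^h(b-b'))=\sum_{k=0}^{j-i}\binom hk\lambda(t^k(b-b'))
\]
is a polynomial in $h$ of degree exactly $j-i$, and $1\le j-i<c$. Extending the sum over $h$ from $U$ to $\F_p$ and using \eqref{eq:weil}, we obtain
\[
 \mathbb E\,|\chi(\mu_V)|^2
 \le\frac1s\sum_{h\in\F_p}\Bigl|\frac1s\sum_{b\in B}\chi(\xi^hb)\Bigr|^2
 \le\frac p{s^2}+\frac{c\sqrt p}s
 \le\frac{200c^3}{\sqrt p}\le p^{-1/3}.
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
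Suppose that $S$ is product-one free of length $81c(p-1)$. By \eqref{eq:dimitrov} for $M\cong C_p^c$, at most $c(p-1)$ terms lie in $M$. From the other terms we form $20c$ consecutive \emph{windows}, each consisting of $4(p-1)$ rotations. Since $M$ is abelian, elements of $M$ obtained from different windows simply add.

We first choose the subgroup in which to work. F̲or a window $W$ and $0\le i\le c$, let $W^{(i)}$ be a longest subsequence of $W$ whose centres are congruent modulo $t^i$. Put
\[
 o_W(i)=\min\{p-1,\ |W|-|W^{(i)}|\},\qquad\delta_W(i)=o_W(i)-o_W(i-1)\ge0.
\]
We have $o_W(0)=0$. At most $p-1$ terms of $S$ share a centre, so $o_W(c)=p-1$. Thus $\sum_{i=1}^c\delta_W(i)=p-1$. Moreover, if $\delta_W(i)>0$, then $o_W(i-1)<p-1$, and so
\begin{equation}\label{eq:window}
 \begin{gathered}
 |W^{(i-1)}|\ge3(p-1),\quad\text{and each class modulo $t^i$}\\
 \text{misses at least $\delta_W(i)$ centres of $W^{(i-1)}$.}
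 \end{gathered}
\end{equation}

The function $v\mapsto\sum_Wo_W(v)-20(p-1)v$ vanishes at $0$ and at $c$. Its minimum on $\{0,\dots,c\}$ is therefore attained at some $v<c$. For this $v$,
\begin{equation}\label{eq:choice}
 \sum_W\sum_{i=v+1}^{v+d}\delta_W(i)\ge20d(p-1)\qquad(1\le d\le c-v).
\end{equation}

Define the \emph{level} of $W$ to be the least $i>v$ with $\delta_W(i)\ge4s$, or $\infty$ if there is none. The numbers $\delta_W(i)$ that are smaller than $4s$ have sum at most $80c^2s\le p-1$. Each window contributes at most $p-1$ to \eqref{eq:choice}. Hence at least $20d-1$ windows have level at most $v+d$.

List the windows by increasing level, and distribute them cyclically among $20$ classes. By \eqref{eq:choice} with $d=1$, one class $\mathcal B$ satisfies
\begin{equation}\label{eq:reserve}
 \sum_{W\in\mathcal B}\delta_W(v+1)\ge p-1.
\end{equation}
Let $\mathcal C$ be the set of windows of finite level outside $\mathcal B$. Of the first $20d-1$ windows in the list, at most $d$ belong to $\mathcal B$. So, for $1\le d\le c-v$, at least $18d$ windows of $\mathcal C$ have level at most $v+d$. In particular, $\mathcal C$ is nonempty.

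For each $W\in\mathcal C$, of level $i$, apply Lemma~\ref{lem:random-shift} to $W^{(i-1)}$, as \eqref{eq:window} allows. Choose the resulting measures independently, and let $\mu$ be their convolution on $M_{v+1}$.

Let $\chi$ be a character of $M_{v+1}$ that is nontrivial on $M_{v+2}$, and let $d\ge1$ be maximal such that $\chi$ is nontrivial on $M_{v+1+d}$. There are at most $p^{d+1}$ characters with a given $d$. Every window of $\mathcal C$ of level at most $v+d$ contributes a factor of at most $p^{-1/6}$ to $\mathbb E|\chi(\mu)|$. Summing over all these characters gives
\[
 \mathbb E\sum_\chi|\chi(\mu)|\le\sum_{d\ge1}p^{d+1}p^{-3d}<1.
\]
Fix an outcome for which the sum is less than $1$. By Lemma~\ref{lem:fourier}, the products of nonempty subsequences drawn from $\mathcal C$ include a full coset of $M_{v+2}$ in $M_{v+1}$.

By \eqref{eq:window} and Lemma~\ref{lem:bottom}, $\Pi(W)\cap M_{v+1}$ meets at least $\delta_W(v+1)+1$ cosets of $M_{v+2}$ for each $W\in\mathcal B$. By \eqref{eq:reserve} and the Cauchy--Davenport inequality, the sum of these sets meets every coset of $M_{v+2}$ in $M_{v+1}$. Combining $\mathcal B$ and $\mathcal C$, we see that every element of $M_{v+1}$ is the product of a nonempty subsequence of $S$. This includes the identity, a contradiction.

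Hence $\Do(G)\le81c(p-1)$. The last assertion of the theorem follows from \eqref{eq:loewy}.
\end{proof}

\end{document}
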